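\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sp}{\mathbb{S}_{+}^{M}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Gossip Kalman Filtering at High Communication Rates:\\ Exact Large Deviations of the Random Riccati Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Modified Gossip Interactive Kalman Filter (M-GIKF), sensors swap filter states once per sample and spread their observations through $\gamma$ exchanges per sample on average. Li, Kar, Moura, Poor and Cui gave large deviation (LD) upper and lower bounds, with two different rate functions, for the steady-state law of the error covariance as $\gamma\to\infty$. We determine the asymptotics exactly. For their gossip protocol on any connected graph, the steady-state law at each sensor satisfies a full LD principle. Its rate function is built from the principal eigenvalues of a killed exclusion process. For large $\gamma$ the law is in fact a convergent series of exponentials in $\gamma$, which yields the exact prefactors of outage probabilities and of the excess mean-squared error. The system need only be detectable from all sensors together, and this is necessary. Stabilizability is not needed if the prior covariance is nonsingular. For a general protocol, we give a necessary and sufficient condition for the LD principle to hold for all systems. Finally, we find the best outage and mean-squared error exponents that any protocol can achieve with the same link activations. They are given by minimum cuts, and they are attained with one observation per message.
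\end{abstract}

\section{Introduction}
\subsection{Background and Motivation}

When a sensor network tracks a linear system without a fusion center, each sensor sees part of the state and learns about the rest through messages. The more messages fit between two samples, the closer each local filter comes to the centralized Kalman filter. To choose a communication rate, a designer needs to know how fast this gap closes and which protocol closes it fastest.

With random communication, the error covariance obeys a random Riccati equation (RRE). In \cite{Bougerol}, Riccati equations with stationary random coefficients are shown to have an attracting stationary solution under weak observability and controllability. For a single sensor that loses packets, \cite{Sinopoli} studies the mean covariance and \cite{KSM} proves convergence in distribution. In \cite{KMmod}, a moderate deviation principle is obtained for that model as the loss probability vanishes, for observable systems with nondegenerate noise. Gossip filtering by state swaps is introduced in \cite{GIKF}. For a filter based on deterministic averaging, \cite{Qian} bounds the gap to centralized performance by an exponential in the number of averaging steps.

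The closest work is that of Li, Kar, Moura, Poor and Cui \cite{Li}, who add observation dissemination at rate $\gamma$ to the scheme of \cite{GIKF}. They assume stabilizability, an ergodic swapping chain and a rank condition that implies observability. Their main theorem bounds the steady-state law $\mu^\gamma$ at a random sensor from above and below on the exponential scale. The two rate functions come from assumed upper and lower exponents for the probability of an incomplete dissemination. For the gossip protocol of \cite{Li} these exponents are not matched, so the rate of approach to the centralized filter is left undetermined. To our knowledge these bounds have not been sharpened since.

We obtain the following results.
\begin{enumerate}
\item For the protocol of \cite{Li}, a full LD principle holds at every sensor, with explicit exponents. We also give the exact prefactors and a convergent expansion to all orders (Theorem~\ref{th:swap}, our main result).
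\item The rank condition is weakened to detectability, which is necessary. Ergodicity of the swaps is dropped, and so is stabilizability when the prior covariance is nonsingular (Theorem~\ref{th:conv}).
\item The hypotheses of \cite{Li} on a general protocol do not imply an LD principle. We identify the condition that is needed (Theorem~\ref{th:ldp}).
\item We find the optimal exponents over all protocols that use the same link activations, and a protocol that attains them (Theorem~\ref{th:opt}).
\end{enumerate}

The description of rate functions by strings of Riccati operators is due to \cite{KMmod,Li}. Our method differs from theirs in that it starts from an exact series for $\mu^\gamma$ (Theorem~\ref{th:series}). Series of this kind are familiar from light-traffic queueing theory \cite{ReimanSimon,BaccelliSchmidt} and from the analytic dependence of Lyapunov exponents on probabilities \cite{Peres}. Here convergence rests on a forgetting estimate for the RRE whose constant is only exponential in the number of failures. Minimum cuts appear as exact exponents for gossip averaging in \cite{Bajovic}, and our converse uses the same silent-cut event.

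Section~\ref{sec:model} describes the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:inter} collects intermediate results, which are used in the proofs of Sections~\ref{sec:ld} and~\ref{sec:proofs}. Section~\ref{sec:ex} gives examples and Section~\ref{sec:concl} concludes. Two proofs are deferred to the appendices.

\subsection{Notation and Preliminaries}

The cone of positive semidefinite $M\times M$ matrices is $\Sp$. It carries the spectral norm and the order $\preceq$, and $X\gg0$ means that $X$ is positive definite. A set $\Gamma\subset\Sp$ has interior $\Gamma^\circ$ and closure $\overline\Gamma$. It is \emph{increasing} if $X\in\Gamma$ and $Y\succeq X$ imply $Y\in\Gamma$. The outage events $\{\tr X\ge t\}$ and $\{\|X\|\ge t\}$ are closed and increasing. The Lipschitz constant of $\phi:\Sp\to\mathbb R$ is $\Lip\phi$; such functions need not be bounded. The letter $\delta$ denotes a positive constant independent of $\gamma$.

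\textbf{Large deviations:} A function $I:\Sp\to[0,\infty]$ is a \emph{good rate function} if all sets $\{I\le a\}$, $a<\infty$, are compact. The LD upper and lower bounds for $\{\mu^\gamma\}$ are
\begin{align}
\limsup_{\gamma\to\infty}\gamma^{-1}\ln\mu^\gamma(\Gamma)&\le-\inf_\Gamma I\quad\text{for all closed }\Gamma,\label{eq:ub}\\
\liminf_{\gamma\to\infty}\gamma^{-1}\ln\mu^\gamma(\mathcal O)&\ge-\inf_{\mathcal O}I\quad\text{for all open }\mathcal O.\label{eq:lb}
\end{align}
The \emph{LD principle} (LDP) holds if both are true with the same $I$.

\section{Distributed Kalman Filtering: Model and Assumptions}\label{sec:model}
\subsection{Problem Setup}

The sensors form the set $V=\{1,\dots,N\}$, $N\ge2$. The signal $\mathbf x_k\in\mathbb R^M$ and the observations satisfy
\[
\mathbf x_{k+1}=F\mathbf x_k+\mathbf w_k,\qquad \mathbf y_k^n=C_n\mathbf x_k+\mathbf v_k^n .
\]
The initial state and the noises are independent Gaussian vectors with covariances $\widehat P_0\succeq0$, $Q\succeq0$ and $R_n\gg0$. For $S\subset V$, let $C_S$ stack the $C_n$ with $n\in S$, and let $R_S$ be the corresponding block diagonal matrix. Put $C=C_V$, $R=R_V$ and
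\[
f_S(X)=FXF^T+Q-FXC_S^T(C_SXC_S^T+R_S)^{-1}C_SXF^T .
\]

In epoch $k$ of the M-GIKF \cite{Li}, sensor $n$ first swaps its filter state with its partner $n_k^\to$ in a random matching (possibly $n_k^\to=n$). A dissemination protocol of rate $\gamma$ then delivers to $n$ the current observations of a random set $\mathcal I_k^n\ni n$ of sensors. The prediction error covariances therefore satisfy
\begin{equation}\label{eq:rre}
\widehat P_{k+1}^n=f_{\mathcal I_k^n}\big(\widehat P_k^{\,n_k^\to}\big),\qquad \widehat P_0^n=\widehat P_0 .
\end{equation}
The matchings are i.i.d., and $\overline A_{nl}=\PP(n_k^\to=l)$ is a symmetric stochastic matrix that does not depend on $\gamma$. The vectors $(\mathcal I_k^n)_{n\in V}$ are i.i.d.\ in $k$ and independent of the matchings. Both are independent of the signal and the noises. Write
\[
q_n(S)=\PP(\mathcal I_k^n=S),\qquad \varepsilon_\gamma=\max_n\,(1-q_n(V)).
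\]
The following assumptions are in force unless stated otherwise.

\textbf{Assumption A.1:} The pair $(F,C)$ is detectable.

\textbf{Assumption A.2:} Either $\widehat P_0\gg0$, or $(F,Q^{1/2})$ is stabilizable.

\textbf{Assumption A.3:} $q_n(V)>0$ for all $n$ and all $\gamma>0$.

These follow from (D.1), (S.1) and (E.3) of \cite{Li}, respectively. We impose nothing further on $\overline A$.

Let $P^*$ be the steady-state covariance of the centralized filter, that is, the strong solution of $f_V(X)=X$ (Proposition~\ref{pr:classical}). Call sensor $i$ \emph{active} if the $i$-th block column of the centralized gain $FP^*C^T(CP^*C^T+R)^{-1}$ is nonzero.

\subsection{Observation Dissemination Protocols}

Let $G=(V,\mathcal E)$ be a connected graph without loops. Its links carry independent Poisson clocks with rates $\omega_e>0$, where $\sum_e\omega_e=1$. We set $\omega_{in}=0$ if $\{i,n\}\notin\mathcal E$. In each epoch the clocks run for time $\gamma$. A protocol is \emph{link-clocked} if observations cross a link only when its clock ticks; messages may have any size. Two such protocols will be studied.

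\textbf{Swap protocol:} Each sensor starts with a token carrying its own observation. When a link ticks, its ends exchange their tokens. A sensor records every token that visits it. This is the protocol of \cite[Sec.~II-D]{Li}, where $\omega_e=1/|\mathcal E|$.

\textbf{Queue protocol:} When a link ticks, each end sends the lowest-indexed observation that it holds and has not yet sent over that link, if there is one.

Both send at most one observation in each direction per tick. Both satisfy A.3, since any finite sequence of ticks has positive probability.

\subsection{A Backward Particle Representation}

Fix a distribution $\nu$ on $V$, from which the sensor of interest is drawn. It is uniform in \cite{Li}, and a point mass if we study one given sensor. Let $(n_j)_{j\ge1}$ be a Markov chain with initial law $\nu$ and transition matrix $\overline A$. Given this chain, let $S_1,S_2,\dots$ be independent with $S_j\sim q_{n_j}$. Put $g_r=f_{S_1}\circ\cdots\circ f_{S_r}$. Following a filter state backward in time through \eqref{eq:rre} shows that the covariance of the chosen sensor at time $k$ has the law of $g_k(\widehat P_0)$. We call step $j$ a \emph{failure} if $S_j\ne V$, and a \emph{success} otherwise.

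\begin{definition}[Strings]
A \emph{string} of length $|s|=r\ge0$ is a sequence $s=((n_1,S_1),\dots,(n_r,S_r))$ for which $\alpha(s)=\nu(n_1)\prod_{j<r}\overline A_{n_jn_{j+1}}$ is positive ($\alpha=1$ if $r=0$). Its \emph{value} and \emph{probability} are
\[
\N(s)=f_{S_1}\circ\cdots\circ f_{S_r}(P^*),\qquad p(s)=\alpha(s)\prod_{j=1}^r q_{n_j}(S_j).
\]
It has $m(s)$ failures, and $s^-$ is $s$ without its last entry. A string is \emph{reduced} if $r\ge1$ and $S_r\ne V$. The set of reduced strings is $\mathcal S$.
\end{definition}

\begin{definition}[Exponent tables]
A \emph{table} is a family $\lambda=(\lambda_n(S))$ with $\lambda_n(V)=0$ and $\lambda_n(S)\in(0,\infty]$ for $S\ne V$. It defines a \emph{weight} and a rate function by
\[
w(s)=\sum_{j=1}^{|s|}\lambda_{n_j}(S_j),\qquad I_\lambda(X)=\inf\{w(s):\N(s)=X\},
\]
with $\inf\emptyset=\infty$. For a given protocol, the table is \emph{upper} if $\limsup_\gamma\gamma^{-1}\ln q_n(S)\le-\lambda_n(S)$ for all $n$ and $S\neq V$. It is \emph{lower} if $\liminf_\gamma\gamma^{-1}\ln q_n(S)\ge-\lambda_n(S)$ for all $n$ and $S\ne V$. It is \emph{exact} if it is both.
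\end{definition}

Assumption (E.4) of \cite{Li} amounts to the existence of an upper table. It implies $\varepsilon_\gamma\to0$.

\section{Main Results and Discussions}\label{sec:main}
\subsection{Results for Finite $\gamma$}

\begin{theorem}\label{th:conv}
Almost surely, $g_r(P^*)$ increases to a finite limit $\Pi$, and $g_r(\widehat P_0)\to\Pi$. Hence the covariance at every sensor converges in distribution, to a law that does not depend on $\widehat P_0$. If A.1 fails, no sensor has a limit law common to all $\widehat P_0\gg0$.
\end{theorem}

The proof is in Appendix~\ref{app:conv}. Let $\mu^\gamma$ be the law of $\Pi$. For uniform $\nu$ it is the invariant measure of \cite{Li}. For $\nu$ concentrated at $n$ we also write $\mu_n^\gamma$. For a function $\phi$, put $\Delta\phi(s)=\phi(\N(s))-\phi(\N(s^-))$.

\begin{theorem}\label{th:series}
There are $c\ge1$ and $\sigma\in(0,1)$, depending only on $F,Q,(C_n),(R_n)$, with the following property. If $\sigma(1+c\varepsilon_\gamma)<1$, then every Lipschitz $\phi$ is integrable and
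\begin{equation}\label{eq:series}
\int\phi\,d\mu^\gamma=\phi(P^*)+\sum_{s\in\mathcal S}p(s)\,\Delta\phi(s),\qquad |\Delta\phi(s)|\le c^{m(s)}\sigma^{|s|}\Lip\phi .
\end{equation}
The series converges absolutely.
\end{theorem}

\subsection{Large Deviations for General Protocols}

\begin{theorem}\label{th:ldp}
Suppose that the protocol has an upper table.
\begin{enumerate}
\item[(i)] For every table $\lambda$, $I_\lambda$ is a good rate function. It satisfies \eqref{eq:ub} if $\lambda$ is upper and \eqref{eq:lb} if $\lambda$ is lower.
\item[(ii)] The families $\{\mu_n^\gamma\}$ satisfy an LDP for every $n$ and every detectable system if and only if the protocol has an exact table.
\item[(iii)] Let $\lambda$ be upper, and let $\Gamma$ be a Borel set with $a=\inf_{\overline\Gamma}I_\lambda\in(0,\infty)$. The set
\[
\mathcal S(\Gamma)=\{s\in\mathcal S:\ w(s)=a,\ \N(s)\in\overline\Gamma\}
\]
is finite and nonempty. If the values of all its strings lie in $\Gamma^\circ$, or if $\Gamma$ is closed and increasing, then
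\begin{equation}\label{eq:sharp}
\mu^\gamma(\Gamma)=\sum_{s\in\mathcal S(\Gamma)}p(s)+O(e^{-\gamma(a+\delta)}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is the main theorem of \cite{Li} under weaker hypotheses and at each sensor. There, weights are minimized over paths of the communication graph. We use paths of $\overline A$, since filter states travel no others; the two agree when the supports coincide. Part (ii) shows that the gap between the two bounds cannot be closed under (E.4) alone. For instance, run the swap protocol, but discard the messages in the second half of the epoch whenever $\lfloor\gamma\rfloor$ is odd. By Theorem~\ref{th:swap}, this protocol has an upper table but no exact one.
\end{remark}

\subsection{Exact Asymptotics for the Swap Protocol}

Fix $n$. For $B\subset V\setminus\{n\}$ and a link $e\not\ni n$, let $B^e$ be the image of $B$ under the transposition of the ends of $e$. Define a symmetric matrix $H_n$, indexed by the subsets of $V\setminus\{n\}$, by
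\begin{equation}\label{eq:H}
(H_nh)(B)=\sum_{e\not\ni n}\omega_e\big(h(B)-h(B^e)\big)+v(B)h(B),\qquad v(B)=\sum_{i\in B}\omega_{in}.
\end{equation}
Thus $-H_n$ generates the symmetric exclusion process killed when a particle enters $n$. Let $[B]$ be the class of sets with as many points as $B$ in each component of $G-n$. Then $H_n$ is block diagonal over these classes, and each block is irreducible with nonpositive off-diagonal entries. By the Perron--Frobenius theorem, the smallest eigenvalue of the block $[B]$ is simple and has a positive unit eigenvector $\psi$. For $S=V\setminus B$ define
\begin{equation}\label{eq:lambda}
\lambda_n(S)=\text{the smallest eigenvalue of the block }[B],\qquad b_n(S)=\psi(B)\sum_{E\in[B]}\psi(E).
\end{equation}
For $n\notin S$ put $\lambda_n(S)=\infty$. For a string of finite weight put $b(s)=\alpha(s)\prod_jb_{n_j}(S_j)>0$. Let $a_1<a_2<\cdots$ list all nonempty finite sums of positive eigenvalues of $H_1,\dots,H_N$, repetitions allowed.

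\begin{theorem}\label{th:swap}
Consider the swap protocol on a connected graph, with $\lambda$ as in \eqref{eq:lambda}.
\begin{enumerate}
\item[(i)] The table $\lambda$ is exact. For every $\nu$, the family $\{\mu^\gamma\}$ satisfies the LDP with good rate function $I_\lambda$.
\item[(ii)] For each $\Gamma$ for which Theorem~\ref{th:ldp}(iii) asserts \eqref{eq:sharp}, in particular for each closed increasing $\Gamma$ with $a=\inf_\Gamma I_\lambda\in(0,\infty)$,
\[
\mu^\gamma(\Gamma)=\Big(\sum_{s\in\mathcal S(\Gamma)}b(s)\Big)e^{-\gamma a}\big(1+O(e^{-\gamma\delta})\big).
\]
\item[(iii)] There are $\gamma_0<\infty$ and linear functionals $\Lambda_j$ such that, for all $\gamma\ge\gamma_0$ and all Lipschitz $\phi$,
\begin{equation}\label{eq:dirichlet}
\int\phi\,d\mu^\gamma=\phi(P^*)+\sum_{j\ge1}\Lambda_j(\phi)\,e^{-\gamma a_j}.
\end{equation}
Here $|\Lambda_j(\phi)|\le\ell_j\Lip\phi$ with $\sum_j\ell_je^{-\gamma_0a_j}<\infty$. If $\phi$ vanishes on $\{I_\lambda<a_j\}$, then $\Lambda_l(\phi)=0$ for $l<j$, and
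\[
\Lambda_j(\phi)=\sum_{s\in\mathcal S,\ w(s)=a_j}b(s)\,\phi(\N(s)).
\]
\item[(iv)] Let $\nu$ be uniform and let some sensor be active. Put $\lambda^*=\min\{\lambda_n(V\setminus\{i\}): i\text{ active},\ n\ne i\}$. Then
\[
\int X\,\mu^\gamma(dX)=P^*+e^{-\gamma\lambda^*}D+O(e^{-\gamma(\lambda^*+\delta)}),
\]
where $D\succeq0$ is nonzero. With the outer sum taken over the pairs $(n,i)$ that attain $\lambda^*$,
\[
D=\frac1N\sum_{(n,i)}b_n(V\setminus\{i\})\sum_{t\ge0}\Big(f_V^t\big(f_{V\setminus\{i\}}(P^*)\big)-P^*\Big).
\]
\end{enumerate}
\end{theorem}

On singletons, $H_n$ is the weighted Laplacian of $G$ with row and column $n$ deleted. So if all sensors are active, $\lambda^*$ is the smallest eigenvalue occurring in these $N$ grounded Laplacians. If no sensor is active, $\Pi=P^*$ for all $\gamma$.

\begin{remark}
Some threshold $\gamma_0$ is unavoidable in (iii). Take $N=2$, $M=1$, $C_1=0$, $C_2=Q=1$ and no state swaps. With probability $e^{-\gamma r}$, sensor 1 has $r$ failures in a row, and then $\Pi\ge F^{2r}$. Its mean covariance is therefore infinite when $e^\gamma<F^2$.
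\end{remark}

\begin{remark}
We do not use the exponents proposed in \cite[Sec.~II-D]{Li}. Their derivation replaces the Poisson number of ticks by its mean, which changes the answer on this scale. For $N=2$ a token always arrives at the first tick, so that recipe allows an arbitrarily large exponent, whereas $q_1(\{1\})=e^{-\gamma}$.
\end{remark}

\subsection{The Optimal Protocol}

For $U\subset V$, let $\omega(\partial U)$ be the total rate of the links with exactly one end in $U$. The \emph{cut table} is
\[
\kappa_n(S)=\min\{\omega(\partial U):\ V\setminus S\subset U\subset V\setminus\{n\}\},
\]
with $\kappa_n(S)=\infty$ for $n\notin S$. Put $\kappa^*=\min\{\kappa_n(V\setminus\{i\}): i\text{ active},\ n\ne i\}$.

\begin{theorem}\label{th:opt}
For every link-clocked protocol and every closed increasing set $\Gamma$,
\begin{equation}\label{eq:opt1}
\liminf_{\gamma\to\infty}\gamma^{-1}\ln\mu^\gamma(\Gamma)\ge-\inf_\Gamma I_\kappa .
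\end{equation}
If $\nu$ is uniform and some sensor is active, then also
\begin{equation}\label{eq:opt2}
\liminf_{\gamma\to\infty}\gamma^{-1}\ln\int\tr(X-P^*)\,\mu^\gamma(dX)\ge-\kappa^* .
\end{equation}
For the queue protocol, both limits exist and equality holds. If all sensors are active, then $\kappa^*$ is the minimum cut of the weighted graph, and $\lambda^*\le2\kappa^*/N$.
\end{theorem}

Thus one protocol is exponentially optimal for all systems and all outage events at once, and longer messages cannot improve its exponents. When all sensors are active, its mean-squared error exponent is at least $N/2$ times that of the swap protocol.

\section{Some Intermediate Results}\label{sec:inter}
\subsection{Riccati Operators}

Let $K_S(X)$ be the gain whose block columns are $FXC_S^T(C_SXC_S^T+R_S)^{-1}$ on $S$ and zero elsewhere. Put $L_S(X)=F-K_S(X)C$. If the block columns of $K$ vanish outside $S$, completing the square gives
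\begin{equation}\label{eq:square}
(F-KC)X(F-KC)^T+Q+KRK^T=f_S(X)+(K-K_S(X))(CXC^T+R)(K-K_S(X))^T .
\end{equation}
So $f_S(X)$ is the minimum of the left side over such $K$. For $X\succeq Y\succeq0$, $S\subset S'$ and $t\ge1$, it follows that
\begin{gather}
f_{S'}(X)\preceq f_S(X)\preceq FXF^T+Q,\qquad f_S(tX)\preceq tf_S(X),\label{eq:mono}\\
0\preceq f_S(X)-f_S(Y)\preceq L_S(Y)(X-Y)L_S(Y)^T,\qquad L_S(Y)YL_S(Y)^T\preceq f_S(Y).\label{eq:tangent}
\end{gather}
In particular, every $f_S$ preserves $\{X\succeq P^*\}$. By \eqref{eq:square}, $f_S(P^*)=P^*$ if and only if $S$ contains all active sensors.

We use the following classical facts.

\begin{proposition}[\cite{deSouza,AndersonMoore}]\label{pr:classical}
Let $(F,C)$ be detectable.
\begin{enumerate}
\item[(a)] Exactly one fixed point $P^*\succeq0$ of $f_V$, the strong solution, makes the spectral radius of $L_V(P^*)$ at most $1$. Moreover, $f_V^r(X)\to P^*$ for all $X\succeq P^*$.
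\item[(b)] If $(F,Q^{1/2})$ is stabilizable, then $f_V^r(X)\to P^*$ for all $X\succeq0$.
\item[(c)] If every uncontrollable mode of $(F,Q^{1/2})$ has modulus greater than $1$, then $P^*\gg0$, $L_V(P^*)$ is Schur stable, and $f_V^r(X)\to P^*$ for all $X\gg0$.
\end{enumerate}
\end{proposition}

Let $W$ be the sum of the controllable subspace of $(F,Q^{1/2})$ and the spectral subspace of $F$ for the eigenvalues of modulus greater than $1$. It is $F$-invariant and contains the range of $Q$. On matrices with range in $W$, each $f_S$ acts as the Riccati operator of the system restricted to $W$. That system is detectable and satisfies (c).

Extend its strong solution by zero. The result is a fixed point of $f_V$ whose gain has range in $W$. Its closed-loop matrix is stable on $W$ and agrees with $F$ on $\mathbb R^M/W$, where the spectral radius is at most $1$. By (a), this fixed point is $P^*$. Hence
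\begin{equation}\label{eq:W}
P^*\text{ has range }W,\qquad L_V(P^*)\text{ is Schur stable on }W,\qquad f_V^r(tP^*)\to P^*\ \text{ for all }t>0 .
\end{equation}

\subsection{A Forgetting Estimate}

\begin{lemma}\label{le:forget}
There are $c\ge1$ and $\sigma\in(0,1)$, depending only on the system, such that
\[
\|\N(s)-\N(s^-)\|\le c^{m(s)}\sigma^{|s|}\qquad\text{for all }s\in\mathcal S .
\]
\end{lemma}

\begin{IEEEproof}
All values of strings have range in $W$, so we restrict the system to $W$; the case $W=\{0\}$ is trivial. By \eqref{eq:W}, we then have $P^*\gg0$, and we may choose coordinates in which $\|L_V(P^*)\|^2\le\rho$ for some $\rho\in(0,1)$. Since $m(s)\ge1$, the change of norm only alters $c$.

For $Y\succeq P^*$ put $d(Y)=\|Y-P^*\|$. By \eqref{eq:mono} and \eqref{eq:tangent}, there is $\beta\ge1$ such that, for all $S$,
\begin{equation}\label{eq:d}
d(f_V(Y))\le\rho\,d(Y),\qquad 1+d(f_S(Y))\le\beta\,(1+d(Y)).
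\end{equation}
Fix $\sigma\in(\rho,1)$. By continuity there is $\eta>0$ such that $\|L_V(Y)\|^2\le\sigma$ whenever $d(Y)\le\eta$.

Consider a composition $g=f_{T_r}\circ\cdots\circ f_{T_1}$ with $m$ failures. Put $Y_0=P^*$, $Y_i=f_{T_i}(Y_{i-1})$ and $L_i=L_{T_i}(Y_{i-1})$. Iterating \eqref{eq:tangent} gives
\begin{equation}\label{eq:g}
\|g(X)-g(P^*)\|\le\|L_r\cdots L_1\|^2\,d(X)\qquad\text{for }X\succeq P^*.
\end{equation}
Call step $i$ \emph{calm} if $T_i=V$ and $d(Y_{i-1})\le\eta$, and \emph{rough} otherwise. A calm step has $\|L_i\|^2\le\sigma$.

We first count the rough steps. The quantity $\ln(1+d(Y_i))$ is nonnegative and starts at $0$. By \eqref{eq:d}, a failure raises it by at most $\ln\beta$, and a success never raises it. A rough success lowers it by at least $u=\ln\frac{1+\eta}{1+\rho\eta}>0$. So there are at most $km$ rough steps, where $k=1+(\ln\beta)/u$.

Next consider a maximal block $i+1,\dots,j$ of consecutive rough steps. Either $i=0$ or step $i$ is calm, so $d(Y_i)\le\eta$. Hence the block begins with a failure. If it contains $m'\ge1$ failures, then $d(Y_j)\le(1+\eta)\beta^{m'}$. For $\Phi=L_j\cdots L_{i+1}$, the last inequality in \eqref{eq:tangent} gives $\Phi P^*\Phi^T\preceq\Phi Y_i\Phi^T\preceq Y_j$. Therefore
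\[
\|\Phi\|^2\le\|(P^*)^{-1}\|\,\|Y_j\|\le c_1^{m'},\qquad c_1=\beta\,\|(P^*)^{-1}\|\,(\|P^*\|+1+\eta).
\]
Multiplying over the rough blocks and the calm steps, we obtain $\|L_r\cdots L_1\|^2\le c_1^m\sigma^{r-km}$.

Finally, let $s\in\mathcal S$ have last set $S$, and let $g$ be the composition defined by $s^-$. Then $\N(s)-\N(s^-)=g(f_S(P^*))-g(P^*)$ and $d(f_S(P^*))\le\beta$. By \eqref{eq:g}, the norm of this difference is at most $\beta(c_1\sigma^{-k})^{m(s)-1}\sigma^{|s|-1}$.
\end{IEEEproof}

\subsection{Level Sets}

For any table, the weights take only finitely many values in each bounded interval. In particular, finite infima of weights are attained.

\begin{lemma}\label{le:level}
Let $\lambda$ be a table and $0<a<\infty$. The sets $\{I_\lambda\le a\}$ and $\{I_\lambda<a\}$ are compact. If a closed set $\Gamma$ is disjoint from $\{I_\lambda<a\}$, then only finitely many reduced strings of weight at most $a$ have values in $\Gamma$. These values are isolated points of $\{I_\lambda\le a\}$.
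\end{lemma}

\begin{IEEEproof}
Deleting final successes changes neither the value nor the weight of a string. So each point of $\{I_\lambda\le a\}$ is $P^*$ or the value of some $s\in\mathcal S$ with $w(s)\le a$. For such $s$, the number $m(s)$ is bounded in terms of $a$, and $w(s^-)<a$. By Lemma~\ref{le:forget},
\[
\dist(\N(s),\{I_\lambda<a\})=O(\sigma^{|s|}).
\]
There are finitely many strings of each length. So if $\{I_\lambda<a\}$ is compact, then $\{I_\lambda\le a\}$ is bounded and has all its accumulation points in $\{I_\lambda<a\}$, and is therefore compact. Induction over the possible weights, starting from $\{I_\lambda=0\}=\{P^*\}$, proves the first claim. The others follow from the same estimate, because $\Gamma$ is at positive distance from $\{I_\lambda<a\}$.
\end{IEEEproof}

\subsection{Dissemination Probabilities for the Swap Protocol}

\begin{lemma}\label{le:swap}
Let $n\in S$. Under the swap protocol, $q_n(S)$ is a finite linear combination of functions $e^{-\gamma\vartheta}$, where $\vartheta$ ranges over eigenvalues of $H_n$. Its term with the smallest exponent is $b_n(S)e^{-\gamma\lambda_n(S)}$. Moreover, $\lambda_n(V)=0$, $b_n(V)=1$, and $\lambda_n(S')>\lambda_n(S)$ whenever $S'\subsetneq S$.
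\end{lemma}

The proof is in Appendix~\ref{app:swap}.

\section{LD for Invariant Measures}\label{sec:ld}
\subsection{Proof of Theorem~\ref{th:series}}

Let $s_r$ be the random string formed by the first $r$ pairs $(n_j,S_j)$. By Theorem~\ref{th:conv}, almost surely
\[
\phi(\Pi)=\phi(P^*)+\sum_{r\ge1}\Delta\phi(s_r).
\]
The $r$-th term vanishes unless $s_r$ is reduced, in which case Lemma~\ref{le:forget} bounds it. Given the chain $(n_j)$, the steps are independent and each fails with probability at most $\varepsilon_\gamma$. Hence
\begin{equation}\label{eq:mass}
\sum_{s\in\mathcal S,\ |s|=r}p(s)\,c^{m(s)}\sigma^r\le c\,\varepsilon_\gamma\,\sigma^r(1+c\varepsilon_\gamma)^{r-1}.
\end{equation}
This is summable in $r$, and Fubini's theorem gives \eqref{eq:series}.\hfill\IEEEQED

\subsection{The Leading Term of the Series}

\begin{lemma}\label{le:lead}
Let $\lambda$ be an upper table and $0<a<\infty$. If a Lipschitz function $\phi$ vanishes on $\{I_\lambda<a\}$, then $|\int\phi\,d\mu^\gamma|\le e^{-\gamma a+o(\gamma)}$ and
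\begin{equation}\label{eq:lead}
\int\phi\,d\mu^\gamma=\sum_{s\in\mathcal S,\ w(s)=a}p(s)\,\phi(\N(s))+O(e^{-\gamma(a+\delta)}).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $T(a)=\sum_{w(s)\ge a}p(s)c^{m(s)}\sigma^{|s|}$. Truncating the table at $a$ does not change the set $\{w\ge a\}$. For fixed $t\in(0,1)$ we have
\[
\eta_\gamma:=\max_n\sum_{S\ne V}q_n(S)\,e^{t\gamma\min(\lambda_n(S),a)}\longrightarrow0 .
\]
Markov's inequality for the truncated weight gives
\[
T(a)\le e^{-t\gamma a}\sum_{r\ge1}\sigma^r(1+c\eta_\gamma)^r=O(e^{-t\gamma a}).
\]
Since $t<1$ is arbitrary, $T(a)\le e^{-\gamma a+o(\gamma)}$.

In \eqref{eq:series} we have $\phi(P^*)=0$, and $\Delta\phi(s)=0$ whenever $w(s)<a$. This proves the first claim. If $s\in\mathcal S$ and $w(s)=a$, then $w(s^-)<a$, so $\Delta\phi(s)=\phi(\N(s))$. Choose $a'>a$ such that no weight lies in $(a,a')$. The remaining terms sum to at most $T(a')\Lip\phi$ in absolute value.
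\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:ldp}}

\emph{Part (i).} Goodness follows from Lemma~\ref{le:level}.

For the upper bound, let $\Gamma$ be closed and nonempty, and take any finite $a$ with $0<a\le\inf_\Gamma I_\lambda$. If there is no such $a$, the bound is trivial. The compact set $\{I_\lambda<a\}$ is at some distance $\eta>0$ from $\Gamma$. The function $\phi=\dist(\cdot,\{I_\lambda<a\})/\eta$ dominates the indicator of $\Gamma$, so $\mu^\gamma(\Gamma)\le e^{-\gamma a+o(\gamma)}$ by Lemma~\ref{le:lead}.

For the lower bound, first apply \eqref{eq:series} and \eqref{eq:mass} to $\phi(X)=\|X-P^*\|$. This gives $\int\|X-P^*\|\,d\mu^\gamma=O(\varepsilon_\gamma)$, uniformly in $\nu$. Let $\mathcal O$ be open, and let $s$ have finite weight, length $r$ and value in $\mathcal O$. Given $s_r=s$, we have $\Pi=g_r(\Pi')$, where $\Pi'$ is a copy of $\Pi$ for another initial distribution. As $\gamma\to\infty$, $\Pi'$ tends to $P^*$ in probability, and $g_r$ is continuous. Hence
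\[
\mu^\gamma(\mathcal O)\ge(1-o(1))\,p(s)\ge e^{-\gamma w(s)-o(\gamma)}.
\]
Optimizing over $s$ gives \eqref{eq:lb}.

\emph{Part (ii).} Sufficiency follows from (i). For necessity, take $M=N$, $F=\frac12\mathrm{Id}$, $Q=\mathrm{Id}$, $C_i=e_i^T$ and $R_i=1$. On diagonal matrices, $f_S$ maps the $i$-th entry $x$ to $1+\frac{x}{4(1+x)}$ if $i\in S$, and to $1+\frac x4$ otherwise. These maps send $[1,\frac43]$ into $[1,\frac87]$ and $[\frac54,\frac43]$, respectively. So $\Pi$ is diagonal, with $\Pi_{ii}\le\frac87$ for $i\in S_1$ and $\Pi_{ii}\ge\frac54$ for $i\notin S_1$. Define
\begin{align*}
\Gamma_S&=\{X: X_{ii}\le\tfrac87\text{ for }i\in S,\ X_{ii}\ge\tfrac54\text{ for }i\notin S\},\\
\mathcal O_S&=\{X: X_{ii}<\tfrac65\text{ for }i\in S,\ X_{ii}>\tfrac65\text{ for }i\notin S\}.
\end{align*}
Then $\Gamma_S\subset\mathcal O_S$ and $\mu_n^\gamma(\Gamma_S)=\mu_n^\gamma(\mathcal O_S)=q_n(S)$. An LDP with any rate function $J$ gives
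\[
\limsup_\gamma\gamma^{-1}\ln q_n(S)\le-\inf_{\Gamma_S}J\le-\inf_{\mathcal O_S}J\le\liminf_\gamma\gamma^{-1}\ln q_n(S).
\]
So the limits exist. They are negative for $S\ne V$ because an upper table exists.

\emph{Part (iii).} The set $\mathcal S(\Gamma)$ is nonempty because the infimum is attained, and finite by Lemma~\ref{le:level}. Let $Z$ be the set of its values. By the same lemma, $\{I_\lambda\le a\}\setminus Z$ is compact, and it is disjoint from $\overline\Gamma$. For small $\eta>0$, the functions
\[
\phi_+=\big(1-\dist(\cdot,\overline\Gamma)/\eta\big)^+,\qquad \phi_-=\big(1-\dist(\cdot,Z)/\eta\big)^+
\]
therefore equal $1$ on $Z$ and vanish on the rest of $\{I_\lambda\le a\}$. By \eqref{eq:lead}, the integral of each has the form of the right side of \eqref{eq:sharp}.

The function $\phi_+$ dominates the indicator of $\Gamma$. If $Z\subset\Gamma^\circ$ and $\eta$ is small, that indicator dominates $\phi_-$, and \eqref{eq:sharp} follows. Suppose instead that $\Gamma$ is closed and increasing. For $s\in\mathcal S(\Gamma)$, the event $\{s_{|s|}=s\}$ implies $\Pi\succeq\N(s)$, and so $\Pi\in\Gamma$. These events are disjoint, since a reduced string has larger weight than its proper prefixes. Hence $\mu^\gamma(\Gamma)\ge\sum_{s\in\mathcal S(\Gamma)}p(s)$, which again gives \eqref{eq:sharp}.\hfill\IEEEQED

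\section{Proofs of Theorems~\ref{th:swap} and~\ref{th:opt}}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{th:swap}}

By Lemma~\ref{le:swap}, $\lambda$ is an exact table. For $s\in\mathcal S$ of finite weight, $p(s)$ is a finite sum $\sum_jp_j(s)e^{-\gamma a_j}$, whose term with the smallest exponent is $b(s)e^{-\gamma w(s)}$. Strings of infinite weight have $p(s)=0$. Parts (i) and (ii) now follow from Theorem~\ref{th:ldp}.

\emph{Part (iii).} For $S\ne V$, let $\tilde q_n(S)$ be the exponential sum $q_n(S)$ with each coefficient replaced by its absolute value, evaluated at $\gamma_0$. Put $\tilde\varepsilon=\max_n\sum_{S\ne V}\tilde q_n(S)$. All exponents involved are positive, so we can choose $\gamma_0$ with $\sigma(1+(1+c)\tilde\varepsilon)<1$. Define
\[
\Lambda_j(\phi)=\sum_{s\in\mathcal S}p_j(s)\,\Delta\phi(s),\qquad \ell_j=\sum_{s\in\mathcal S}|p_j(s)|\,c^{m(s)}\sigma^{|s|}.
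\]
Since $q_n(V)=1-\sum_{S\ne V}q_n(S)$, the same replacement turns $q_n(V)$ into at most $1+\tilde\varepsilon$. Hence
\[
\sum_j\ell_je^{-\gamma_0a_j}\le\sum_{r\ge1}\sigma^r(1+\tilde\varepsilon+c\tilde\varepsilon)^r<\infty .
\]
For $\gamma\ge\gamma_0$ we have $\varepsilon_\gamma\le\tilde\varepsilon$. So \eqref{eq:series} holds and may be rearranged into \eqref{eq:dirichlet}.

Suppose $\phi$ vanishes on $\{I_\lambda<a_j\}$. Then $\Delta\phi(s)=0$ if $w(s)<a_j$, and $\Delta\phi(s)=\phi(\N(s))$ if $w(s)=a_j$. Also $p_l(s)=0$ if $a_l<w(s)$. This gives the stated coefficients.

\emph{Part (iv).} A reduced string with value different from $P^*$ contains a pair $(n,S)$ in which $S$ omits an active sensor $i$. By Lemma~\ref{le:swap}, its weight is at least $\lambda^*$. Equality requires that this pair be the only failure, that $S=V\setminus\{i\}$, and that $(n,i)$ attain $\lambda^*$. In particular, $\{I_\lambda<\lambda^*\}=\{P^*\}$.

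Apply (iii) to the entries of $X-P^*$. Since $\overline A$ is doubly stochastic and $\nu$ is uniform, the paths of length $t+1$ that end at $n$ have total probability $1/N$. This gives the formula for $D$. Its terms are positive semidefinite, and those with $t=0$ are nonzero because $i$ is active.\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{th:opt}}

\emph{Converse.} Let $U$ attain $\kappa_n(S)<\infty$. With probability $e^{-\gamma\kappa_n(S)}$, no link leaving $U$ ticks during the epoch, and then $\mathcal I_k^n\subset S$.

Take a string $s$ with value in $\Gamma$ and finite weight $w(s)$ for the table $\kappa$. With probability at least $\alpha(s)e^{-\gamma w(s)}$, the chain follows the path of $s$ and each random set is contained in the corresponding set of $s$. On that event $\Pi\succeq\N(s)$ by \eqref{eq:mono} and \eqref{eq:tangent}, so $\Pi\in\Gamma$. This proves \eqref{eq:opt1}.

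For \eqref{eq:opt2}, let $(n,i)$ attain $\kappa^*$ and apply \eqref{eq:opt1} to $\Gamma=\{X\succeq f_{V\setminus\{i\}}(P^*)\}$. On this set $\tr(X-P^*)$ is bounded below by a positive constant, and $\tr(\Pi-P^*)\ge0$ always.

\emph{Achievability.} Under the queue protocol, the record of what has been sent over each link in each direction is a continuous-time Markov chain. It makes at most $J=2N|\mathcal E|$ jumps. Fix $n\in S\ne V$, and let $U_t$ be the set of sensors that hold, at time $t$, an observation indexed in $V\setminus S$. Then $U_t\supset V\setminus S$.

On every link leaving $U_t$, the end in $U_t$ holds an observation that it has not sent over that link; otherwise the other end would belong to $U_t$. So the chain jumps at rate at least $\kappa=\kappa_n(S)$ as long as $n\notin U_t$. The time until $n\in U_t$ is thus stochastically dominated by a sum of $J$ independent exponential variables of rate $\kappa$. Consequently
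\[
q_n(S)\le e^{-\gamma\kappa}\sum_{j<J}\frac{(\gamma\kappa)^j}{j!},
\]
and the cut table is upper. Theorem~\ref{th:ldp}(i) gives the bound that matches \eqref{eq:opt1}. Next, $\kappa_n(S)\ge\kappa_n(V\setminus\{i\})$ for $i\notin S$, so $\{I_\kappa<\kappa^*\}=\{P^*\}$. Lemma~\ref{le:lead} with $\phi(X)=\tr(X-P^*)$ gives the bound that matches \eqref{eq:opt2}.

\emph{Comparison.} If all sensors are active, then $\kappa^*=\min_{\emptyset\ne U\ne V}\omega(\partial U)$. Choose a minimizer with $|U|\ge N/2$, and a sensor $n\notin U$. The indicator of $U$ has Rayleigh quotient $\omega(\partial U)/|U|$ for the Laplacian grounded at $n$. Hence $\lambda^*\le2\kappa^*/N$.\hfill\IEEEQED

\section{Examples}\label{sec:ex}

Let all sensors be active and all links have the same rate $\omega=1/|\mathcal E|$.

On the complete graph, the potential $v$ in \eqref{eq:H} is constant on each class, so $\psi$ is constant. Thus $\lambda_n(S)=\omega(N-|S|)$ and $b_n(S)=1$ for $n\in S$. The rate function at $X$ is $\omega$ times the least number of lost observations that produces $X$. The mean-squared error exponents are
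\[
\lambda^*=\frac{2}{N(N-1)},\qquad \kappa^*=\frac2N .
\]

On the path, the smallest grounded eigenvalue is obtained by grounding an endpoint, and
\[
\lambda^*=\frac{2}{N-1}\Big(1-\cos\frac{\pi}{2N-1}\Big),\qquad \kappa^*=\frac1{N-1}.
\]
Here $\kappa^*/\lambda^*\sim4N^2/\pi^2$ for large $N$, although the two protocols use the same ticks and the same message size.

\section{Conclusions}\label{sec:concl}

For every detectable system and every connected graph, the steady-state covariance of the M-GIKF with token swapping satisfies a full LDP at each sensor. For large $\gamma$ its law is a convergent series of exponentials. The exponents come from a killed exclusion process, and the excess mean-squared error decays at the rate of a grounded Laplacian eigenvalue. Among link-clocked protocols, the best exponents are given by minimum cuts, and a simple queueing rule attains them. These results concern the law at one sensor, fixed or random. We have not studied the joint law across sensors, or protocols that choose when the links are activated.

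\appendices
\section{Proof of Theorem~\ref{th:conv}}\label{app:conv}

An almost sure statement for uniform $\nu$ holds for every $\nu$, so we take $\nu$ uniform. Then the sequence $(n_j,S_j)_{j\ge1}$ is stationary. Let $\theta$ be its shift, and put $q_0=\min_nq_n(V)>0$.

\emph{Step 1: an upper envelope.} Let $\mathcal U$ be the unobservable subspace of $(F,C)$. By A.1, $F$ is Schur stable on $\mathcal U$. Pole placement on $\mathbb R^M/\mathcal U$ gives a gain $K$ such that $(F-KC)^M$ has range in $\mathcal U$. Put $G_j=F-KC$ if $S_j=V$ and $G_j=F$ otherwise. Let $\Phi_r=G_1\cdots G_r$, with $\Phi_0=\mathrm{Id}$.

Every $G_j$ agrees with $F$ on $\mathcal U$. So if $S_{t+1}=\dots=S_{t+M}=V$ and $t+M\le r$, then
\[
\Phi_r=F^t(F-KC)^MG_{t+M+1}\cdots G_r,\qquad \|\Phi_r\|\le c_2\,\varrho^{\,t}c_2^{\,r-t},
\]
for constants $\varrho<1\le c_2$. Given $(n_j)$, disjoint blocks of $M$ steps consist entirely of successes independently, each with probability at least $q_0^M$. By the Borel--Cantelli lemma, almost surely for all large $r$ there is such a $t\ge r-\sqrt r$. Hence $\Phi_r\to0$ exponentially, and
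\[
Y=\sum_{j\ge0}\Phi_j(Q+KRK^T)\Phi_j^T
\]
is finite. By \eqref{eq:square}, $f_{S_j}(X)\preceq G_jXG_j^T+Q+KRK^T$. It follows that
\[
g_r(X)\preceq\Phi_rX\Phi_r^T+Y,\qquad f_{S_1}(Y\circ\theta)\preceq Y .
\]
By the second inequality, $g_t(Y\circ\theta^t)$ decreases to a limit $\Pi_+$, and $\Pi_+=f_{S_1}(\Pi_+\circ\theta)$. The first inequality, applied after $t$ shifts, gives $g_r(X)\preceq g_t(Y\circ\theta^t+o(1))$ as $r\to\infty$, for every $t$. So for every $X$, the sequence $g_r(X)$ is bounded and its limit points are $\preceq\Pi_+$.

The sequence $g_r(P^*)$ increases, since $f_S(P^*)\succeq P^*$. Its limit $\Pi$ therefore satisfies $P^*\preceq\Pi\preceq\Pi_+$ and $\Pi=f_{S_1}(\Pi\circ\theta)$.

\emph{Step 2: a lower envelope.} By A.2, Proposition~\ref{pr:classical}(b) and \eqref{eq:W}, there is $X_0$ with $0\preceq X_0\preceq\widehat P_0$ and $f_V^r(X_0)\to P^*$. For each $t$,
\[
g_r(\widehat P_0)\succeq g_t(f_V^{r-t}(X_0))\longrightarrow g_t(P^*).
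\]
So all limit points of $g_r(\widehat P_0)$ are $\succeq\Pi$. It remains to prove that $\Pi_+=\Pi$.

\emph{Step 3: a vanishing criterion.} For $\tau>0$ let
\[
E_{r,\tau}=\{S_1=\dots=S_r=V,\ \|\Pi_+\circ\theta^r\|\le\tau\}.
\]
On this event $P^*\preceq\Pi_+\preceq f_V^r(P^*+\tau\,\mathrm{Id})$. The right side tends to $P^*$ as $r\to\infty$, by Proposition~\ref{pr:classical}(a).

Let $h\ge0$ be a finite measurable function of the sequence with two properties. First, $h\le h\circ\theta$ almost surely. Second, for all $\eta,\tau>0$ there is $r$ such that $h\le\eta$ almost surely on $E_{r,\tau}$. We claim that $h=0$ almost surely.

Indeed, the first property and stationarity give $h=h\circ\theta$ almost surely. Suppose that $E=\{h>\eta,\ \|\Pi_+\|\le\tau\}$ has positive probability for some $\eta,\tau>0$, and take $r$ from the second property. Conditioning on $(n_j)_{j\ge1}$ and $(S_j)_{j>r}$ shows that $E_{r,\tau}\cap\theta^{-r}E$ has probability at least $q_0^r\,\PP(E)>0$. On this event $h\le\eta<h\circ\theta^r$, a contradiction.

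\emph{Step 4: $\Pi_+$ has range in $W$.} The space $W^\perp$ is $F^T$-invariant and is annihilated by $Q$ and $P^*$. Choose a basis $\xi_1,\xi_2,\dots$ of its complexification such that
\[
F^T\xi_i\in\zeta_i\xi_i+\operatorname{span}\{\xi_l:l<i\},\qquad|\zeta_i|\le1 .
\]
Suppose that $\Pi_+\xi_l=0$ almost surely for all $l<i$, and put $h=\xi_i^*\Pi_+\xi_i$. From $\Pi_+\preceq F(\Pi_+\circ\theta)F^T+Q$ we get $h\le|\zeta_i|^2\,h\circ\theta\le h\circ\theta$. The second property of Step 3 holds because $P^*\xi_i=0$. So $\Pi_+\xi_i=0$ almost surely, and induction completes the step.

\emph{Step 5: $\Pi_+=\Pi$.} By Step 4 and \eqref{eq:W}, the quantity $h=\min\{t\ge0:\Pi_+\preceq(1+t)\Pi\}$ is finite. It satisfies $h\le h\circ\theta$, by monotonicity and the last inequality of \eqref{eq:mono}. On $E_{r,\tau}$ with $r$ large, $\Pi_+$ is close to $P^*$ and has range in $W$. Hence $\Pi_+\preceq(1+\eta)P^*\preceq(1+\eta)\Pi$ there. Step 3 gives $h=0$, as required.

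\emph{Step 6: necessity of detectability.} If A.1 fails, there is a complex vector $z\ne0$ with $Cz=0$, $Fz=\zeta z$ and $|\zeta|\ge1$. The matrix $Z=\operatorname{Re}(zz^*)\succeq0$ satisfies $CZ=0$ and $FZF^T=|\zeta|^2Z$. So $f_S(X+tZ)=f_S(X)+t|\zeta|^2Z$ for all $S$ and $t\ge0$. Thus the trace of the covariance started from $\widehat P_0+Z$ exceeds that started from $\widehat P_0$ by at least $\tr Z>0$ at all times. The two cannot converge to the same law.\hfill\IEEEQED

\section{Proof of Lemma~\ref{le:swap}}\label{app:swap}

\emph{Avoidance probabilities.} For $B\subset V\setminus\{n\}$, let $u_B$ be the probability that no token starting in $B$ visits $n$ during the epoch. The tokens perform the interchange process, so the set of sites occupied by those from $B$ performs the exclusion process (see, e.g., \cite{CLR}). Until one of them enters $n$, this set moves from $E$ to $E^e$ at rate $\omega_e$ for each $e\not\ni n$. An entry into $n$ occurs at rate $v(E)$. Hence $u_B=(e^{-\gamma H_n}\mathbf 1)(B)$.

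By the spectral decomposition of the block $[B]$, $u_B$ is an exponential sum with leading term $b_n(V\setminus B)e^{-\gamma\lambda_n(V\setminus B)}$. For $B=\emptyset$ the block is the scalar $0$. Inclusion--exclusion gives
\[
q_n(V\setminus B)=\sum_{B\subset B'\subset V\setminus\{n\}}(-1)^{|B'\setminus B|}\,u_{B'} .
\]
All claims therefore follow if the principal eigenvalue strictly increases when a point is added to $B$.

\emph{Strict monotonicity.} Let $B'=B\cup\{i\}$ with $i\notin B\cup\{n\}$. Let $T$ be the component of $G-n$ that contains $i$, and put $k=|B'\cap T|\ge1$. Let $\psi$ be the positive unit eigenvector of the block $[B']$. As in the Hoffmann-Ostenhof inequality \cite{HO}, we take the square root of a marginal of $\psi^2$ as a test function:
\[
h(E)=\Big(\sum_{j\in T\setminus E}\psi(E\cup\{j\})^2\Big)^{1/2},\qquad E\in[B].
\]
Each $E'\in[B']$ equals $E\cup\{j\}$ for exactly $k$ such pairs $(E,j)$. So $\|h\|^2=k$. The quadratic form of $H_n$ is
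\[
\langle h,H_nh\rangle=\frac12\sum_E\sum_{e\not\ni n}\omega_e\big(h(E)-h(E^e)\big)^2+\sum_Ev(E)h(E)^2 .
\]
The transposition along a link $e\not\ni n$ maps $T\setminus E$ onto $T\setminus E^e$. The triangle inequality in $\ell^2$ thus gives
\[
\big(h(E)-h(E^e)\big)^2\le\sum_{j\in T\setminus E}\Big(\psi(E\cup\{j\})-\psi\big((E\cup\{j\})^e\big)\Big)^2 .
\]
So the first sum in the quadratic form is at most $k$ times the corresponding sum for $\psi$. The second sum equals
\[
\sum_{E'\in[B']}\psi(E')^2\sum_{j\in E'\cap T}\big(v(E')-\omega_{jn}\big)=k\sum_{E'}v(E')\psi(E')^2-\sum_{E'}v(E'\cap T)\psi(E')^2 .
\]
The last sum is positive, because $\psi>0$ and $T$ contains a neighbor of $n$. Therefore
\[
k\,\lambda_n(V\setminus B)\le\langle h,H_nh\rangle<k\,\langle\psi,H_n\psi\rangle=k\,\lambda_n(V\setminus B'),
\]
which completes the proof.\hfill\IEEEQED

\end{document}
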